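# A short proof of long time existence for the strongly dispersive Boussinesq system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saut and Xu proved two long time existence theorems for the one-dimensional KdV–KdV Boussinesq system. Data of small size $R$ have lifespan at least of order $R^{-4/3}$. In the long wave regime with parameter $\epsilon$, data of size one have lifespan at least of order $\epsilon^{-2/3}$. We derive both theorems from one exact energy identity and one Cauchy–Schwarz estimate, without paradifferential calculus, good unknowns or dyadic decompositions. The same proof gives the longer times $R^{-3/2}$ and $\epsilon^{-3/4}$, under weaker hypotheses.

## 1. Introduction

For $0<\epsilon\le1$ and real-valued $\zeta(t,x)$, $v(t,x)$ with $x\in\mathbb R$, consider

$$
\begin{cases}
\zeta_t+(1+\epsilon\partial_x^2)v_x+\epsilon(\zeta v)_x=0,\\[2pt]
v_t+(1+\epsilon\partial_x^2)\zeta_x+\frac{\epsilon}{2}(v^2)_x=0,
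\end{cases}
\qquad (\zeta,v)|_{t=0}=(\zeta_0,v_0).
\tag{1}
$$

We write $\|(\zeta,v)\|_{H^s}^2=\|\zeta\|_{H^s}^2+\|v\|_{H^s}^2$ and $R=\|(\zeta_0,v_0)\|_{H^s}$.

### Previous results

Local well-posedness is due to Bona, Chen and Saut [1]. The best lifespan bounds I know of are those of Saut and Xu [8]. For $s\ge4$ and data with $\widehat{\zeta_0}(0)=\widehat{v_0}(0)=0$, they obtain a unique solution in $C([0,T];H^s)$, of norm at most $CR$, in two regimes:

* **(A)** $\epsilon=1$, $R$ small, and $T=c_0R^{-4/3}$ (their Theorem 1.1);
* **(B)** $R$ arbitrary, $\epsilon$ small, and $T=T_0(R)\,\epsilon^{-2/3}$ (their Theorem 1.2).

They extended (B) to two dimensions in [9]. The time $1/\epsilon$ is known for the other well-posed $abcd$ Boussinesq systems; see [7] and its references. Recent refinements by Tesfahun and Selberg [11] concern a different member of that family.

### The result

**Theorem.** *Let $s\ge3$ be real. There is $c=c(s)\in(0,1]$ with the following property. If $0<\epsilon\le 1$, $(\zeta_0,v_0)\in H^s$ and*

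$$0<\mu:=\sqrt\epsilon\,R\le c,$$

*then (1) has a unique solution in $C([0,T];H^s)$ with $T=c\,\mu^{-3/2}$, and*

$$\sup_{0\le t\le T}\|(\zeta,v)(t)\|_{H^s}\le 2R .$$

For $\epsilon=1$ and $R\le c$, this gives $T=cR^{-3/2}\ge cR^{-4/3}$, which proves (A).

For fixed $R$ and $\epsilon\le\min(1,c^2/R^2)$, it gives $T=cR^{-3/2}\epsilon^{-3/4}\ge cR^{-3/2}\epsilon^{-2/3}$, which proves (B). A remark in Section 4 extends this to all $\epsilon\in(0,1]$.

No condition on the mean is needed. The expected time $1/\epsilon$ is not reached.

### What is new in the proof

The proof in [8] first paralinearizes the system and introduces a nonlinear good unknown to prevent a loss of derivatives. This produces seven groups of nonlinear terms. The four quadratic groups are then split according to frequency and distance from resonance. The argument is run a second time for (B).

Here three observations replace these steps.

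1. In Hamiltonian form, the symbol of the energy flux and the resonance function are the same signed sum, applied to two odd functions. They share a factor, and their quotient gains enough derivatives to make the good unknown unnecessary.
2. Adding $i\delta$ to the resonance function gives a cubic energy correction defined at all frequencies. It satisfies the exact identity (10) below, and one lemma bounds the correction and both error terms.
3. After rescaling, $\epsilon$ appears only in the Sobolev weight, and the lemma is uniform in that weight. So (A) and (B) are proved together.

The general tools are classical. Normal forms go back to Shatah [10], and I use them as energy corrections, as in [2, 3]. Balancing a near-resonant error against a normal form error is the strategy of [4, 8]. The Cauchy–Schwarz step is the one used by Kenig, Ponce and Vega [6].

### The one result quoted

As in [8], we start from ordinary local existence.

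**Local existence.** *Let $s\ge3$ and $M>0$. There is $\tau=\tau(s,M)>0$ such that (1) with $\epsilon=1$ has a solution in $C([0,\tau];H^s)$ whenever $R\le M$.*

See [1], which uses the method of [5]. In the variables (2) below, the statement is also a special case of Yang and Zhang [12, Theorem 1.2, case (1)]. We use no information about the size of $\tau$. Everything else, including uniqueness, is proved here.

The Fourier transform is unitary, and constants implicit in $\lesssim$ depend only on $s$.

## 2. Reformulation

The pair $(\tilde\zeta,\tilde v)(t,x)=\epsilon\,(\zeta,v)(\sqrt\epsilon\,t,\sqrt\epsilon\,x)$ solves (1) with $\epsilon=1$. Put

$$
u_\pm=\frac{\tilde\zeta\pm\tilde v}{\sqrt2},\qquad U=(u_+,u_-),\qquad
P(U)=\tfrac12\tilde\zeta\tilde v^2=\frac{(u_++u_-)(u_+-u_-)^2}{4\sqrt2}.
$$

Adding and subtracting the two equations gives

$$
\partial_tu_\pm=\mp\,\partial_x\big((1+\partial_x^2)u_\pm+G_\pm\big),\qquad G_\pm=\frac{\partial P}{\partial u_\pm}(U).
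\tag{2}
$$

Since $P$ is a homogeneous cubic polynomial,

$$G_{\sigma_1}=\sum_{\sigma_2,\sigma_3=\pm}c_\sigma\,u_{\sigma_2}u_{\sigma_3},$$

where the real constants $c_\sigma=\frac12\partial_{u_{\sigma_1}}\partial_{u_{\sigma_2}}\partial_{u_{\sigma_3}}P$ are *symmetric* in $\sigma=(\sigma_1,\sigma_2,\sigma_3)$. Their values play no role. We abbreviate (2) as $U_t=LU+N$, where

$$
\widehat{(LU)_\pm}=\mp i\omega\,\hat u_\pm,\qquad \omega(\xi)=\xi-\xi^3,\qquad N_\pm=\mp\partial_xG_\pm .
$$

A solution in $C([0,T];H^s)$ belongs to $C^1([0,T];L^2)$, because $s\ge3$.

**The norm.** Let $w(\xi)=(1+\xi^2/\epsilon)^{s/2}$ and $\|f\|=\|w\hat f\|_{L^2}$. For fixed $\epsilon$ this is an equivalent norm on $H^s$. A change of variables shows that

$$
\|U(t)\|=\epsilon^{3/4}\,\|(\zeta,v)(\sqrt\epsilon\,t)\|_{H^s}.
\tag{3}
$$

We have $w(\xi+\eta)\lesssim w(\xi)+w(\eta)$ and $\|\hat f\|_{L^1}\le\|1/w\|_{L^2}\|f\|\lesssim\epsilon^{1/4}\|f\|$. Young's inequality therefore gives $\|fg\|\lesssim\epsilon^{1/4}\|f\|\|g\|$. In particular,

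$$
\|G\|\lesssim\epsilon^{1/4}\|U\|^2 .
\tag{4}
$$

**A bounded weight.** To justify all computations at the given regularity, fix $n\ge1$ and put

$$
a=\min(w^2,n),\qquad b(\xi)=\xi\,a(\xi),\qquad E(f)=\int a\,|\hat f|^2\,d\xi .
$$

Then $E(f)\le n\|f\|_{L^2}^2$, and $E(f)$ increases to $\|f\|^2$ as $n\to\infty$. The function $a$ is even and nondecreasing in $|\xi|$, and $b$ is odd and Lipschitz. For all $n$ and $\epsilon$,

$$
a\ge1,\qquad a(2\xi)\le4^s a(\xi),\qquad |b'|\le(1+2s)\,a\quad\text{a.e.}
\tag{5}
$$

## 3. The trilinear estimate

Let $\Gamma=\{\xi_1+\xi_2+\xi_3=0\}\subset\mathbb R^3$, with the measure $d\xi_1d\xi_2$. Any two of the three coordinates give the same measure. For a function $h$ on $\mathbb R$, signs $\sigma\in\{\pm\}^3$ and $\delta>0$, set

$$
[h]_\sigma=\sigma_1h(\xi_1)+\sigma_2h(\xi_2)+\sigma_3h(\xi_3),\qquad
m_\sigma=\frac{[b]_\sigma}{[\omega]_\sigma+i\delta}.
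$$

**Lemma.** *For $0<\delta\le1$, every $\sigma$, and $f_1,f_2,f_3\in L^2$,*

$$
\int_\Gamma\big(1+\max_j|\xi_j|\big)\,|m_\sigma|\,\prod_{j=1}^3|\hat f_j(\xi_j)|
\;\lesssim\;\delta^{-1/2}\prod_{j=1}^3E(f_j)^{1/2}.
$$

*Proof.* Two of the three signs agree, and the statement is invariant under permutations of the indices. Split $\Gamma$ according to the order of the $|\xi_j|$ and relabel. We may then assume $\sigma_1=\sigma_2$ and integrate only over the region $\Omega$ where

$$
|\xi_2|\le|\xi_1|,\qquad\text{and also}\quad|\xi_3|\le|\xi_2|\ \text{ if }\sigma_3=\sigma_1 .
$$

Write $r=|\xi_1|$. On $\Omega$ every $|\xi_j|$ is at most $2r$, and $\max(|\xi_2|,|\xi_3|)\ge r/2$.

*The numerator.* Since $b$ is odd and $\xi_1+\xi_2=-\xi_3$, (5) gives

$$
|[b]_\sigma|\le|b(\xi_1)-b(-\xi_2)|+|b(\xi_3)|\lesssim|\xi_3|\,a(2r)\lesssim|\xi_3|\prod_{j=1}^3a(\xi_j)^{1/2}.
\tag{6}
$$

*The denominator.* On $\Gamma$ we have $\xi_1^3+\xi_2^3+\xi_3^3=3\xi_1\xi_2\xi_3$. Hence

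$$
\begin{aligned}
\omega(\xi_1)+\omega(\xi_2)+\omega(\xi_3)&=-3\xi_1\xi_2\xi_3,\\
\omega(\xi_1)+\omega(\xi_2)-\omega(\xi_3)&=\xi_3\,(q-2),\qquad q:=2\xi_1^2+\xi_1\xi_2+2\xi_2^2 .
\end{aligned}
$$

So $|[\omega]_\sigma|\ge|\xi_3|\,p$ on $\Omega$, where $p=r^2$ if $\sigma_3=\sigma_1$, and $p=|q-2|$ otherwise.

The function $y\mapsto y/(y^2p^2+\delta^2)^{1/2}$ is increasing, and $|\xi_3|\le2r$. Together with (6), this gives on $\Omega$

$$
\big(1+\max_j|\xi_j|\big)|m_\sigma|\lesssim K\prod_{j=1}^3a(\xi_j)^{1/2},\qquad
K:=\frac{(1+r)\,r}{(r^2p^2+\delta^2)^{1/2}}\,\mathbf 1_\Omega .
$$

Put $F_j=a^{1/2}|\hat f_j|$. By Cauchy–Schwarz,

$$
\begin{aligned}
\int_\Gamma K\prod_jF_j(\xi_j)
&\le\Big(\int_\Gamma K^2F_2(\xi_2)^2\Big)^{1/2}\Big(\int_\Gamma F_1(\xi_1)^2F_3(\xi_3)^2\Big)^{1/2}\\
&\le\Big(\sup_{\xi_2}\int K^2\,d\xi_1\Big)^{1/2}\prod_jE(f_j)^{1/2}.
\end{aligned}
$$

It remains to show that $\int K^2d\xi_1\lesssim1/\delta$ uniformly in $\xi_2$. We use $\int_{\mathbb R}(y^2+\delta^2)^{-1}dy=\pi/\delta$.

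*Case $\sigma_3=\sigma_1$.* Here

$$
\int K^2d\xi_1\le2\int_0^\infty\frac{(1+r)^2r^2}{r^6+\delta^2}\,dr\lesssim\frac1\delta .
\tag{7}
$$

For the last bound, substitute $y=r^3$ on $(0,1)$. On $(1,\infty)$ the integrand is at most $4r^{-2}$.

*Case $\sigma_3=-\sigma_1$.* On each of the half-lines $\pm\xi_1>|\xi_2|$ we have

$$r^2\le q\le5r^2,\qquad |\partial q/\partial\xi_1|=|4\xi_1+\xi_2|\ge3r .$$

We can therefore take $q$ as the variable of integration on each half-line:

$$
\int K^2d\xi_1\lesssim\int_0^\infty\frac{(1+q)\sqrt q}{q\,(q-2)^2+\delta^2}\,dq\lesssim\frac1\delta .
\tag{8}
$$

Indeed, the integrand is $\lesssim q^{-1/2}$ on $(0,1)$, it is $\lesssim((q-2)^2+\delta^2)^{-1}$ on $(1,3)$, and it is $\lesssim q^{-3/2}$ on $(3,\infty)$. ∎

## 4. Proof of the theorem

### Step 1. The energy identity

Let $\kappa=2/(3\sqrt{2\pi})$. For pairs $f=(f_+,f_-)$, $g=(g_+,g_-)$ and $h=(h_+,h_-)$, define

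$$
B(f,g,h)=\kappa\sum_\sigma c_\sigma\int_\Gamma m_\sigma\,\hat f_{\sigma_1}(\xi_1)\,\hat g_{\sigma_2}(\xi_2)\,\hat h_{\sigma_3}(\xi_3).
$$

This trilinear form is symmetric. By the Lemma, it is bounded on $L^2$ for fixed $n$.

Let $U$ be a solution of (2) that is continuous in $H^s$. Since $U$ is $C^1$ in $L^2$, we may differentiate $E(U)$ and $B(U,U,U)$ by the product rule. Write $\Pi_\sigma=\prod_j\hat u_{\sigma_j}(\xi_j)$, and let $a(D)$ be the Fourier multiplier with symbol $a$.

The symbol of $L$ is purely imaginary, so $L$ does not contribute to the derivative of $E(U)$. Integrating by parts in the nonlinear term, we get

$$
\begin{aligned}
\frac d{dt}E(U)
&=2\sum_{\sigma_1}\sigma_1\int\big(\partial_xa(D)u_{\sigma_1}\big)\,G_{\sigma_1}\,dx\\
&=3\kappa\sum_\sigma c_\sigma\int_\Gamma i\sigma_1b(\xi_1)\,\Pi_\sigma
=\kappa\sum_\sigma c_\sigma\int_\Gamma i[b]_\sigma\,\Pi_\sigma .
\end{aligned}
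\tag{9}
$$

The last equality uses the symmetry of $c_\sigma$. The integrals converge absolutely because $|b(\xi)|\le n|\xi|$ and $U\in H^3$.

Next, $\frac d{dt}B(U,U,U)=3B(LU,U,U)+3B(N,U,U)$. By the definition of $m_\sigma$,

$$-i[\omega]_\sigma m_\sigma=-i[b]_\sigma-\delta m_\sigma .$$

Symmetry and (9) then give

$$
3B(LU,U,U)=\kappa\sum_\sigma c_\sigma\int_\Gamma\big(-i[\omega]_\sigma m_\sigma\big)\Pi_\sigma=-\frac d{dt}E(U)-\delta B(U,U,U).
$$

We have proved

$$
\boxed{\ \frac d{dt}\Big(E(U)+B(U,U,U)\Big)=-\delta\,B(U,U,U)+3B(N,U,U).\ }
\tag{10}
$$

### Step 2. The a priori bound

Let $0<\delta\le1$. The factor $1+\max_j|\xi_j|$ in the Lemma absorbs the derivative in $N_\pm=\mp\partial_xG_\pm$. So the Lemma and (4) give, uniformly in $n$,

$$
\begin{aligned}
|B(U,U,U)|&\lesssim\delta^{-1/2}\|U\|^3,\\
|B(N,U,U)|&\lesssim\delta^{-1/2}\|G\|\,\|U\|^2\lesssim\delta^{-1/2}\epsilon^{1/4}\|U\|^4 .
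\end{aligned}
$$

Let $\rho=\|U(0)\|=\epsilon^{3/4}R$, and suppose that $\|U\|\le2\rho$ on $[0,t]$. Integrate (10) and let $n\to\infty$. We obtain, with $C=C(s)$,

$$
\|U(t)\|^2\le\rho^2+C\,\delta^{-1/2}\rho^3\big(1+\delta t+\epsilon^{1/4}\rho\,t\big).
\tag{11}
$$

### Step 3. Continuation

Choose

$$\delta=\epsilon^{1/4}\rho=\sqrt\epsilon\,\mu\le1,\qquad T_*=c\,\epsilon^{-1/2}\mu^{-3/2}.$$

Then $\delta^{-1/2}\rho=\sqrt\mu$ and $\delta T_*=c/\sqrt\mu$. For $t\le T_*$, (11) becomes

$$
\|U(t)\|^2\le\rho^2\big(1+C\sqrt\mu+2Cc\big)\le2\rho^2,
$$

provided that $\mu\le c$ and that $c$ is chosen with $C\sqrt c+2Cc\le1$.

Thus, on $[0,T_*]$, the bound $\|U\|\le2\rho$ implies the better bound $\|U\|\le\sqrt2\,\rho$. By continuity, the better bound holds on $[0,T_*]$ for as long as the solution exists. Local existence, applied repeatedly with a fixed time step, then extends the solution to all of $[0,T_*]$.

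By (3), $(\zeta,v)$ exists up to time $\sqrt\epsilon\,T_*=c\mu^{-3/2}$, with $H^s$ norm at most $2R$.

### Step 4. Uniqueness

Let $U$ and $U'$ be solutions of (2) with the same data, both continuous in $H^3$ on a compact time interval. Put

$$z=U-U',\qquad J=\operatorname{diag}(1,-1),\qquad V=I+\nabla^2P\big(\tfrac12(U+U')\big).$$

The matrix $V$ is symmetric and bounded, and $V_t$ is bounded in $L^2$. Since $\nabla P$ is quadratic, (2) gives

$$z_t=-Jh_x,\qquad h:=z_{xx}+Vz\in H^1 .$$

In particular $\int h\cdot z_t\,dx=0$. It follows that

$$
\frac d{dt}\int\big(|z_x|^2-Vz\cdot z\big)dx=-\int V_tz\cdot z\,dx,\qquad
\frac d{dt}\int|z|^2dx=2\int Jz_x\cdot Vz\,dx .
$$

Both right-hand sides are $O(\|z\|_{H^1}^2)$. With $\lambda=1+\sup|V|$, the quantity

$$Q=\int\big(|z_x|^2-Vz\cdot z+\lambda|z|^2\big)dx$$

therefore satisfies $Q\ge\|z\|_{H^1}^2$, $Q(0)=0$ and $dQ/dt\le C'Q$, for a constant $C'$ depending on the two solutions. Gronwall's inequality gives $z=0$. The theorem is proved. ∎

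**Remark (all $\epsilon\in(0,1]$ in (B)).** The threshold for $\epsilon$ need not depend on $R$. The integrals in (7) and (8) tend to $0$ as $\delta\to\infty$, by dominated convergence. So for $\delta\ge1$, the Lemma and (11) hold with $\delta^{-1/2}$ replaced by some $A(\delta)\to0$, uniformly in $n$ and $\epsilon$.

Fix $\delta=\delta(R)\ge1$ with $CA(\delta)R\le\frac12$. Since $\rho\le R$, the continuation argument of Step 3 works up to time $(\delta+R)^{-1}$. In the remaining range $\sqrt\epsilon\,R>c$, the corresponding time for (1) is

$$\frac{\sqrt\epsilon}{\delta+R}\ \ge\ \frac{(c/R)^{5/2}}{\delta+R}\;\epsilon^{-3/4}.$$

Hence for every $R>0$ and every $\epsilon\in(0,1]$, the solution exists, with norm at most $2R$, up to a time $T_0(s,R)\,\epsilon^{-3/4}$.
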